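\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lp}{\mathcal{L}_p}
\newcommand{\optv}{\mathrm{OPT}_{\mathsf{vnll}}}
\newcommand{\optf}{\mathrm{OPT}_{\mathsf{fair}}}
\newcommand{\near}{\mathsf{nrst}}
\newcommand{\supp}{\operatorname{supp}}

\title{Fair Clustering by Freezing Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bera, Chakrabarty, Flores, and Negahbani (NeurIPS 2019) turn any $\rho$-approximation for $\ell_p$-norm clustering into a $(\rho+2)$-approximation for fair clustering with additive violation $4\Delta+3$, where each point lies in at most $\Delta$ protected groups. Their proof rests on a rounding theorem for degree-bounded matroid bases. We give a short, self-contained replacement.
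\begin{itemize}
\item We freeze the group ratios of the fractional clusters. Fairness then follows from homogeneous equations whose columns have $\ell_1$-norm at most $2\Delta$. A single averaging step shows that these can be dropped one at a time, with violation at most $4\Delta$.
\item With one more counting argument, the same loop achieves violation $2\Delta+1$.
\end{itemize}
The only outside tool is the computation of an optimal vertex of a linear program.
\end{abstract}

\section{Introduction}

A clustering is considered fair when every protected group has an acceptable share of every cluster. Chierichetti et al.~\cite{CKLV} introduced this requirement for two groups. Bera et al.~\cite{BCFN} extended it to any number of overlapping groups, each with its own lower and upper bound on its share. Their main theorem says that the centers of any $\rho$-approximate ordinary clustering support a $(\rho+2)$-approximate clustering that is fair up to $4\Delta+3$ points per group and cluster.

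The factor $\rho+2$ comes from a few triangle inequalities. The difficulty lies in rounding a fair fractional assignment. For this, \cite{BCFN} encode assignments as bases of a matroid and constrain both the size of each cluster and the count of each group in it, between a floor and a ceiling. They apply the theorem of Kir\'aly, Lau, and Singh~\cite{KLS}, and then combine the two resulting errors into an error for the ratio.

\medskip\noindent\textbf{Our results.}
We prove the theorem with violation $4\Delta$ (Theorem~\ref{thm:main}) by rounding the ratios directly. Suppose group $i$ makes up a fraction $r_i$ of a fractional cluster. The cluster keeps these fractions as long as the vectors
\[
\big(\mathbf{1}[v\in C_i]-r_i\big)_{i=1}^{\ell},
\]
weighted by how much of each point $v$ it contains, sum to zero. The key observation is that these vectors are short. The vector $r$ is an average of membership vectors, so $\sum_i r_i\le\Delta$, and each vector above has $\ell_1$-norm at most $2\Delta$. No such bound holds if the user's upper bounds are put in place of the $r_i$, since those can sum to $\ell$.

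The algorithm is now one line: find an optimal vertex, drop the equation that has the least weight on fractional variables, and repeat. A vertex has at most two fractional variables per equation, so the least weight is at most $2\cdot2\Delta$. The proof needs no matroids, size constraints, floors or ceilings, and it never combines two errors. Freezing the ratios is what lets so crude a count suffice: applied to sizes and group counts separately, it gives only $4\Delta+4$.

Section~\ref{sec:half}, which the main proof does not use, lowers the violation to $2\Delta+1$. For disjoint groups this equals $3$, the bound that \cite{BCFN} obtain for that case by a separate rounding.

\medskip\noindent\textbf{Comparison with recent works.}
We know of no later simplification of the proof for overlapping groups. The 2026 algorithm of Cheng et al.~\cite{CMSD} for fair $k$-means still invokes the rounding of~\cite{BCFN}, with violation $4\Delta+3$. For disjoint groups, the flow rounding of Bercea et al.~\cite{Bercea} gives violation $2$, which is better than our bounds in that case.

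Two general rounding theorems are close to our work. B\'erczi et al.~\cite{BLRT} extend~\cite{KLS} to nonnegative weighted constraints with sparse columns; our columns are signed and dense. Cembrano, Moraga, and Verdugo~\cite{CMV} round allocations with several group dimensions and trade group errors against capacity errors. Section~\ref{sec:half} likewise gives sizes and groups different tolerances. We do not claim that a linear dependence on $\Delta$ is optimal: in the related Beck--Fiala problem, much heavier methods now give a square-root dependence~\cite{GFL}.

\subsection{Other related works}

The merging argument of Lemma~\ref{lem:merge} is from~\cite{BCFN}, and a version of it appears independently in~\cite{Bercea}. Dropping an equation once little of it remains fractional is the method of Beck and Fiala~\cite{BF}. Karp et al.~\cite{Karp} applied it to real matrices with bounded column sums, and B\'ar\'any and Grinberg~\cite{BG} used linear dependencies to choose one vector from each of many sets. Re-optimizing to preserve cost is the iterative relaxation of~\cite{SL,KLS}. The count in Claim~\ref{clm:vertex} goes back to Lenstra, Shmoys, and Tardos~\cite{LST}, and the row dependence in Claim~\ref{clm:facility} is a device of~\cite{KLS}. We prove what we need of each. Our contributions are the frozen-ratio formulation and the deletion rule of Section~\ref{sec:half}.

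\section{Preliminaries}

We are given a set $C$ of $n$ clients and a set $F$ of facilities in a metric space with distance $d$, an integer $k$, and $p\in[1,\infty]$. A \emph{solution} is a set $S\subseteq F$ with $|S|\le k$ together with an assignment $\phi:C\to S$. Its cost $\Lp(S;\phi)$ is the $\ell_p$-norm of the vector $(d(v,\phi(v)))_{v\in C}$. The \textsc{Vanilla $(k,p)$-Clustering} problem asks for the least cost, denoted $\optv$.

\begin{definition}[\textsc{Fair $(k,p)$-Clustering}]
The input also contains groups $C_1,\dots,C_\ell\subseteq C$ and bounds $\alpha,\beta\in[0,1]^\ell$. Each client lies in at most $\Delta\ge1$ groups. Write $C(f)=\phi^{-1}(f)$ and $C_i(f)=C_i\cap C(f)$. A solution has \emph{$\lambda$-additive violation} if
\begin{equation}\label{eq:V}
\beta_i|C(f)|-\lambda\;\le\;|C_i(f)|\;\le\;\alpha_i|C(f)|+\lambda
\qquad\forall f\in S,\ i\in[\ell].
\end{equation}
It is \emph{fair} if this holds with $\lambda=0$. We assume that a fair solution exists, and write $\optf\ge\optv$ for the least cost of one.
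\end{definition}

The following statement contains the main theorem of~\cite{BCFN}, which has $4\Delta+3$ in place of $4\Delta$.

\begin{theorem}\label{thm:main}
Let $\cA$ be a $\rho$-approximation algorithm for \textsc{Vanilla $(k,p)$-Clustering}. With one call to $\cA$ and polynomial additional time, one can find a solution of cost at most $(\rho+2)\optf$ with $4\Delta$-additive violation.
\end{theorem}

For running times, the bounds $\alpha_i,\beta_i$ and the costs $d(v,f)^p$ (the distances, if $p=\infty$) are treated as rational inputs. We use one standard fact~\cite{Schrijver}. If the rational polyhedron $\{z\ge0:Mz=b\}$ is nonempty and bounded, a vertex minimizing a given linear function can be found in polynomial time. At a vertex, the columns of $M$ that belong to positive coordinates are linearly independent. In particular, there are no more positive coordinates than rows.

\section{Algorithm for the \textsc{Fair $(k,p)$-Clustering} problem}

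The algorithm takes its centers $S$ from $\cA$, computes a cheap fair fractional assignment to $S$, and rounds it.

A \emph{fractional assignment} is a vector $z\in\mathbb{R}_{\ge0}^{C\times S}$ with $\sum_f z_{v,f}=1$ for each client $v$. The integral ones are identified with assignments $C\to S$. Put
\[
T_f(z)=\sum_{v\in C}z_{v,f},\qquad T_{f,i}(z)=\sum_{v\in C_i}z_{v,f},
\]
and call $z$ \emph{fair} if $\beta_iT_f(z)\le T_{f,i}(z)\le\alpha_iT_f(z)$ for all $f$ and $i$. A \emph{rounding} of $x$ for a cost vector $c$ is an integral assignment $\hat y$ with $\supp\hat y\subseteq\supp x$ and $c\cdot\hat y\le c\cdot x$. Section~\ref{sec:round} proves the following.

\begin{theorem}\label{thm:round}
Given a fair fractional assignment $x$ and a cost vector $c$, a rounding of $x$ with $4\Delta$-additive violation can be found in polynomial time.
\end{theorem}

\subsection{Reducing fair clustering to rounding}

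Let $(S,\psi)$ be the output of $\cA$.

\begin{lemma}\label{lem:merge}
Some fair assignment $\phi':C\to S$ has $\Lp(S;\phi')\le(\rho+2)\optf$.
\end{lemma}

\begin{proof}
Take an optimal fair solution $(S^*,\phi^*)$. Let $\near(f^*)$ be a point of $S$ closest to $f^*\in S^*$, and set $\phi'=\near\circ\phi^*$. Each cluster of $\phi'$ is a disjoint union of clusters of $\phi^*$, so adding their fairness inequalities shows that $\phi'$ is fair. For a client $v$ with $\phi^*(v)=f^*$,
\[
d(v,\phi'(v))\le d(v,f^*)+d(f^*,\near(f^*))\le d(v,f^*)+d(f^*,\psi(v))\le 2d(v,f^*)+d(v,\psi(v)).
\]
Taking $\ell_p$-norms gives $\Lp(S;\phi')\le2\optf+\rho\,\optv\le(\rho+2)\optf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p<\infty$, set $c_{v,f}=d(v,f)^p$ and find a fair fractional assignment $x$ minimizing $c\cdot x$ by linear programming. By Lemma~\ref{lem:merge}, $c\cdot x\le((\rho+2)\optf)^p$.

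For $p=\infty$, set $c=0$. Among the at most $nk$ distances from clients to $S$, find the least $G$ for which some fair fractional assignment $x$ uses only pairs with $d(v,f)\le G$. By Lemma~\ref{lem:merge}, $G\le(\rho+2)\optf$.

In both cases every rounding of $x$ has $\Lp$-cost at most $(\rho+2)\optf$. Apply Theorem~\ref{thm:round}.
\end{proof}

\subsection{Algorithm for the rounding problem}\label{sec:round}

Remove from $S$ every facility with $T_f(x)=0$. Its cluster is empty in any rounding and so satisfies~\eqref{eq:V}. For the other facilities, define
\[
r_{f,i}=\frac{T_{f,i}(x)}{T_f(x)}\in[\beta_i,\alpha_i],\qquad
a_{v,f,i}=\mathbf{1}[v\in C_i]-r_{f,i}.
\]
These numbers stay fixed from now on. Let
\[
D_{f,i}(z)=\sum_{v\in C}a_{v,f,i}\,z_{v,f}=T_{f,i}(z)-r_{f,i}T_f(z).
\]
Then $x$ satisfies all the \emph{ratio equations} $D_{f,i}(z)=0$. Algorithm~\ref{alg:round} drops them one at a time.

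\begin{algorithm}[ht]
\caption{Rounding a fair fractional assignment $x$}\label{alg:round}
\begin{algorithmic}[1]
\State $y\gets x$; \ $R\gets$ the set of all ratio equations
\Loop
\State\label{ln:lp} $y\gets$ a vertex minimizing $c\cdot z$ over the fractional assignments $z$
\Statex \hspace{4.5em} that have $\supp z\subseteq\supp y$ and satisfy the equations in $R$
\State \textbf{if} $R=\emptyset$ \textbf{then return} $y$
\State\label{ln:drop} delete from $R$ an equation $(f,i)$ of least weight $w_{f,i}=\sum_{v:\,0<y_{v,f}<1}|a_{v,f,i}|$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{clm:column}
For all $v$ and $f$, we have $\sum_i|a_{v,f,i}|\le2\Delta$.
\end{claim}

\begin{proof}
Each client lies in at most $\Delta$ groups, so $\sum_iT_{f,i}(x)\le\Delta T_f(x)$, that is, $\sum_ir_{f,i}\le\Delta$. Hence $\sum_i|a_{v,f,i}|\le\sum_i\mathbf{1}[v\in C_i]+\sum_ir_{f,i}\le2\Delta$.
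\end{proof}

\begin{claim}\label{clm:vertex}
The vertex found in line~\ref{ln:lp} has at most $2|R|$ fractional coordinates.
\end{claim}

\begin{proof}
Let $s_v\ge1$ be the number of positive coordinates of client $v$. The program has $n+|R|$ equations, so $\sum_v(s_v-1)\le|R|$. Client $v$ has no fractional coordinate if $s_v=1$, and has $s_v\le2(s_v-1)$ of them otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Line~\ref{ln:lp} is executed at most $k\ell+1$ times, always on a subsystem of one fixed system of polynomial size. The previous $y$ is feasible each time, so the cost never rises and the support never grows. The output $\hat y$ is integral by Claim~\ref{clm:vertex} with $R=\emptyset$. Thus $\hat y$ is a rounding of $x$.

Fix $(f,i)$, and let $y$ and $R$ be the vertex and the set of equations just before $(f,i)$ is deleted. By Claims~\ref{clm:column} and~\ref{clm:vertex}, the weights of the $|R|$ equations sum to at most $2\Delta\cdot2|R|$. The least of them is therefore $w_{f,i}\le4\Delta$.

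Since $\supp\hat y\subseteq\supp y$, the two vectors agree wherever $y$ is $0$, and hence also wherever $y$ is $1$. Elsewhere they differ by at most $1$. As $D_{f,i}(y)=0$, the clusters of $\hat y$ satisfy
\[
\Big|\,|C_i(f)|-r_{f,i}|C(f)|\,\Big|=\big|D_{f,i}(\hat y)-D_{f,i}(y)\big|\le w_{f,i}\le4\Delta .
\]
Because $\beta_i\le r_{f,i}\le\alpha_i$, this gives~\eqref{eq:V} with $\lambda=4\Delta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Halving the violation}\label{sec:half}

A slightly longer argument gives a better constant. It counts at one facility at a time and preserves each cluster size for as long as possible.

\begin{theorem}\label{thm:half}
Theorems~\ref{thm:main} and~\ref{thm:round} hold with $2\Delta+1$ in place of $4\Delta$. Moreover, the rounding satisfies $\big||C(f)|-T_f(x)\big|<1$ for every $f\in S$.
\end{theorem}

Run Algorithm~\ref{alg:round} with a different initial set $R$. For each facility $f$, it contains the \emph{size equation} $T_f(z)=T_f(x)$ and the $\ell$ \emph{group equations} $T_{f,i}(z)=T_{f,i}(x)$. The rule that will replace line~\ref{ln:drop} deletes the size equation of a facility only after all of its group equations.

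Consider a round with $R\ne\emptyset$ and vertex $y$. Let $V_f=\{v:0<y_{v,f}<1\}$, and let $h_f$ be the number of equations of $f$ still in $R$.

\begin{claim}\label{clm:facility}
Some facility has $|V_f|<2h_f$.
\end{claim}

\begin{proof}
Let $m=\sum_f|V_f|$, and let $q\le m/2$ be the number of clients with a fractional coordinate. Restrict the equations of these $q$ clients and those in $R$ to the $m$ fractional coordinates, and call the resulting matrix $M$. All other equations have zero coefficients on these coordinates, so the columns of $M$ are independent. Thus $m\le q+|R|\le m/2+|R|$.

Suppose that $|V_f|\ge2h_f$ for every $f$. Then $m\ge2|R|>0$, so all these inequalities are tight: $M$ is square and nonsingular, and $|V_f|=2h_f$ for every $f$. In particular, each facility with $V_f\ne\emptyset$ still has its size equation. The size rows of $M$ therefore sum to the all-ones vector. So do the client rows, which contradicts nonsingularity.
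\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
In each round, choose $f$ as in Claim~\ref{clm:facility}. It has its size equation and $g=h_f-1\ge0$ group equations, and $|V_f|\le2g+1$. As before, the output is a rounding of $x$ found in polynomial time, and the only coordinates at $f$ that can change after this round are those of clients in $V_f$.

If $g=0$, delete the size equation. At most one coordinate at $f$ can still change, and it changes by less than $1$. Every size equation is deleted in this way, so the output has $\big||C(f)|-T_f(x)\big|<1$ for all $f$.

If $g\ge1$, delete a remaining group equation $(f,i)$ for which $s=|V_f\cap C_i|$ is least. We show that the output satisfies
\begin{equation}\label{eq:group}
\big||C_i(f)|-T_{f,i}(x)\big|\le2\Delta .
\end{equation}
This is immediate if $s\le2\Delta$. Otherwise
\[
g(2\Delta+1)\le gs\le\Delta|V_f|\le\Delta(2g+1),
\]
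so $g\le\Delta$ and $|V_f|\le2\Delta+1\le s$. Hence $V_f\subseteq C_i$, and from now on the group count and the size at $f$ change by equal amounts. Both equations hold at $y$, so $|C_i(f)|-T_{f,i}(x)=|C(f)|-T_f(x)$. This is less than $1$ in absolute value, which proves~\eqref{eq:group}.

Finally, the fairness of $x$ gives
\[
|C_i(f)|\le\alpha_iT_f(x)+2\Delta\le\alpha_i|C(f)|+2\Delta+1,\qquad
|C_i(f)|\ge\beta_iT_f(x)-2\Delta\ge\beta_i|C(f)|-2\Delta-1 .
\]
The clustering statement follows as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
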